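\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Smooth polyhedral surfaces via a loop of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
G\"unther, Jiang, and Pottmann defined smoothness of a polyhedral surface through the Gauss images of its vertex stars. Their theory starts from a classification of Gauss images without self-intersections and leads to the projective invariance of smoothness. We give short, self-contained proofs of both theorems, with non-convex faces allowed. A single loop of orthonormal frames runs over both the link of a vertex and its Gauss image. Computing the fundamental group of its complement in these two ways shows that a weighted number of faces equals zero or four. This replaces the discrete Theorema Egregium. For projective invariance, a winding number and a cofactor matrix suffice.

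\medskip\noindent
\textbf{2010 Mathematics Subject Classification:} 52B70; 53A05.

\medskip\noindent
\textbf{Keywords:} Polyhedral surface, Gauss image, inflection face, discrete Gaussian curvature, rotation number, projective transformation.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}

The face normals around a vertex of a polyhedral surface trace out a spherical polygon, the Gauss image. An embedded vertex star can fold up and down any number of times. But if its Gauss image has no self-intersections, then the star is either convex or a saddle with four inflections, suitably counted. Where does the number four come from, and why is the resulting notion of smoothness, which is phrased in terms of angles and normals, a projective one?

\subsection{Prior work}

The two theorems that we reprove are Theorems~3 and~11 of G\"unther, Jiang, and Pottmann \cite{GJP}. Their proof of the classification combines an angle lemma with four cases and the discrete Theorema Egregium of Banchoff and G\"unther \cite{BG}, which equates the algebraic area of the Gauss image with the angle deficit. The latter is a substantial result, proved by comparing winding numbers with Banchoff's critical point index \cite{B70}. The classification also appears in \cite{BG}, where self-intersecting Gauss images are studied as well. Earlier, Orden et al.\ \cite{ORSSSW} obtained the planar counterpart by summing angles in reciprocal frameworks. It corresponds to Gauss images contained in an open hemisphere.

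To prove projective invariance, the authors of \cite{GJP} linearize the transformation at a vertex and follow the star along a path of linear maps. They control the Gauss image on the way by their results on transverse planes and discrete Dupin indicatrices.

\subsection{Contributions and overview}

In Section~\ref{sec:Gauss}, each face at a vertex receives a weight $0$, $1$, or $2$. The classification comes down to showing that the total weight $k$ is $0$ or $4$. We observe that the complement of a certain loop in $SO(3)$ has fundamental group $\mathbb Z$ because the star is embedded, and fundamental group
\[\langle x,y\mid x^{k/2+1}=y^{k/2-1}\rangle\]
because the Gauss image is simple. This determines $k$. We need no critical point index, no theory of algebraic area, and no genericity assumption. The equality of area and curvature for simple Gauss images comes out as a by-product.

Section~\ref{sec:smooth} recalls the definition of smoothness. In Section~\ref{sec:projective}, we prove projective invariance by writing down the map that is induced on the Gauss image. This proof relies only on Lemmas~\ref{lem:angle}, \ref{lem:hemisphere}, and~\ref{lem:face}, none of which involves a fundamental group computation. We do not revisit the results of \cite{GJP} on Dupin indicatrices, shapes of faces, or correlations.

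Several ingredients are borrowed. Treating a spherical curve and its dual as two projections of one curve of frames is classical, see Arnold \cite{A95}. Lemma~\ref{lem:group} is the textbook computation for torus knots \cite[Example~1.24]{H02}. Lemma~\ref{lem:hemisphere} is a form of the planar count in \cite{ORSSSW}, and Lemma~\ref{lem:convex} is the familiar principle that local convexity implies convexity. The angle formula in Lemma~\ref{lem:angle}, the statement of Lemma~\ref{lem:reflex}, the summation in Lemma~\ref{lem:face}, and the idea of linearizing at a vertex are found in \cite{GJP}. All lemmas are proved here. To our knowledge, the comparison of the two groups is new in this context.

\section{Gauss image of vertex stars}\label{sec:Gauss}

After fixing notation, we determine the total weight of a vertex star in Section~\ref{sec:frames} and read off the shape of its Gauss image in Section~\ref{sec:shape}.

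\subsection{Notation}

We work in the setting of \cite{GJP}. Thus $P$ is a connected oriented polyhedral surface in $\mathbb R^3$, and each vertex has an embedded neighborhood. Faces are simple planar polygons and need not be convex. Adjacent faces are not coplanar, and no face has an angle equal to $\pi$.

Fix an interior vertex $v$. Let $f_1,\dots,f_m$ be its faces in counterclockwise order, with unit normals $n_i$ and angles $\alpha_i$ at $v$. The \emph{discrete Gaussian curvature} is $K=2\pi-\sum_i\alpha_i$. The \emph{Gauss image} $g$ is the closed polygon on $S^2$ that joins consecutive normals by the shorter great circle arcs. We call $f_i$ \emph{reflex} if $\alpha_i>\pi$. It is an \emph{inflection face} if $f_{i-1}$ and $f_{i+1}$ leave its plane on opposite sides.

\begin{definition}
The \emph{weight} of $f_i$ at $v$ is
\[k_i=\begin{cases}1&\text{if $f_i$ is an inflection face,}\\ 2&\text{if $f_i$ is reflex and not an inflection face,}\\ 0&\text{otherwise.}\end{cases}\]
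The \emph{total weight} is $k=\sum_i k_i$.
\end{definition}

The unit vectors pointing from $v$ into the star form a simple spherical polygon $\ell$, the \emph{link}. Its side $s_i$ runs from a vertex $e_i$ to $e_{i+1}$ and has length $\alpha_i$. Its exterior angle $\theta_i$ at $e_i$ satisfies $0<|\theta_i|<\pi$, where left turns count as positive. The face $f_i$ is an inflection face exactly if $\theta_i\theta_{i+1}<0$. Hence the number of inflection faces is even, and so is $k$.

An oriented simple spherical polygon $\Gamma$ bounds two closed disks, $D^+$ on its left and $D^-$ on its right. A \emph{loop over $\Gamma$} is a closed curve in the unit tangent bundle $T^1S^2$ whose base point goes once around $\Gamma$, with pauses allowed. Its \emph{rotation number} $r^\pm$ is the number of counterclockwise turns that the vector makes in an oriented trivialization of the tangent bundle over $D^\pm$. All such trivializations are homotopic, so we may use an orientation-preserving stereographic chart. The \emph{tangent loop} of $\Gamma$ consists of its unit tangent vectors, turned through the exterior angle at each vertex. We use two classical facts:
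\begin{itemize}
\item The area of $D^+$ is $2\pi$ minus the sum of the exterior angles of $\Gamma$ (Gauss--Bonnet).
\item The tangent loop has $r^+=1$ and $r^-=-1$ (Hopf's Umlaufsatz \cite{H35}, applied in the two charts).
\end{itemize}

\subsection{Frames and discrete Gaussian curvature}\label{sec:frames}

Let $(p,t)$ run through the tangent loop of $\ell$, and put $n=p\times t$. The frames $(p,t,n)$ form a closed curve $\Lambda$ in $SO(3)$, which is simple because $\ell$ is simple. It alternates between two motions.
\begin{itemize}
\item While $p$ runs along $s_i$, the normal rests at $n=n_i$, and $t$ turns counterclockwise about $n_i$ by the angle $\alpha_i$.
\item While $p$ rests at $e_i$, the frame turns about $p$ by the angle $\theta_i$. So $n$ runs along the shorter arc from $n_{i-1}$ to $n_i$, and the unit tangent of this arc is $-\sign(\theta_i)\,t$.
\end{itemize}
Both $(p,t,n)\mapsto(p,t)$ and $(p,t,n)\mapsto(n,t)$ are homeomorphisms from $SO(3)$ to $T^1S^2$. The first turns $\Lambda$ into the tangent loop of $\ell$. If $g$ is simple, the second turns $\Lambda$ into a loop over $g$.

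For the rest of this subsection, $g$ is simple and $D^\pm$ are the disks that it bounds.

\begin{lemma}\label{lem:angle}
The exterior angle of $g$ at $n_i$ is $\tau_i=\alpha_i-k_i\pi$. Moreover,
\[K=\area(D^+)-k\pi,\]
and the loop $(n,t)$ over $g$ has rotation numbers $r^\pm=k/2\pm1$.
\end{lemma}

\begin{proof}
The tangent of $g$ is $-\sign(\theta_i)\,t$ before $n_i$ and $-\sign(\theta_{i+1})\,t$ after it, and $t$ turns by $\alpha_i$ in between. The two signs differ exactly if $k_i$ is odd. So $\tau_i\equiv\alpha_i-k_i\pi \pmod{2\pi}$, and equality holds because $\alpha_i-k_i\pi\in(-\pi,\pi)$. Gauss--Bonnet now gives the formula for $K$.

In a stereographic chart, $t$ turns along each side of $g$ exactly as the tangent of $g$ does. At $n_i$, it turns by $k_i\pi$ more than the tangent loop. The Umlaufsatz therefore gives $r^\pm=\pm1+k/2$.
\end{proof}

If $g$ lies in an open hemisphere, this already determines $k$.

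\begin{lemma}\label{lem:hemisphere}
Suppose that $g$ lies in an open hemisphere $H$. Then either $D^+\subset H$, $k=0$, and $K>0$, or $D^-\subset H$, $k=4$, and $K<0$.
\end{lemma}

\begin{proof}
The complement of $H$ is connected and misses $g$, so $D^\varepsilon\subset H$ for one sign $\varepsilon$. Let $u$ be the pole of $H$. For $n\in H$, the orthogonal projection $n^\perp\to u^\perp$ is an orientation-preserving isomorphism. This trivializes the tangent bundle over $H$. Since $t$ arises from $p$ by a quarter turn in $n^\perp$, it follows that $r^\varepsilon$ is the winding number of $\ell$ about the axis $\mathbb Ru$. This number is positive because $p$ always moves counterclockwise in $n^\perp$. It is at most $1$ because $\ell$ is a simple closed curve in $S^2\setminus\{\pm u\}$. Hence $r^\varepsilon=1$, and Lemma~\ref{lem:angle} gives the value of $k$ and the sign of $K$.
\end{proof}

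In general, there is no such axis. Instead, we look at how $\Lambda$ is knotted.

\begin{lemma}\label{lem:group}
Let $\lambda$ be a simple loop over a simple spherical polygon $\Gamma$, with rotation numbers $r^\pm$. Then
\[\pi_1(T^1S^2\setminus\lambda)\cong\langle x,y\mid x^{r^+}=y^{r^-}\rangle.\]
\end{lemma}

\begin{proof}
The unit vectors based in the two disks bounded by $\Gamma$ form two solid tori $V^\pm$. Their common boundary is a torus $\Sigma$ that contains $\lambda$. By definition, $\lambda$ represents $r^\pm$ in $\pi_1(V^\pm)=\mathbb Z$. Deleting the boundary curve $\lambda$ from $V^\pm$ does not change the homotopy type. Since $\lambda$ is simple and goes once around $\Gamma$, it is an essential simple closed curve on $\Sigma$. So $\Sigma\setminus\lambda$ is an open annulus whose core is homotopic to $\lambda$ in $\Sigma$. Enlarge the two sets $V^\pm\setminus\lambda$ by a collar of this annulus to make them open, and apply van Kampen's theorem.
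\end{proof}

\begin{proposition}\label{prop:four}
Either $k=0$ and $K=\area(D^+)$, or $k=4$ and $K=-\area(D^-)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:group} to $\Lambda$, first over $\ell$ and then over $g$:
\[\mathbb Z\cong\langle x,y\mid x=y^{-1}\rangle\cong\pi_1(SO(3)\setminus\Lambda)\cong\langle x,y\mid x^{k/2+1}=y^{k/2-1}\rangle.\]
The last group maps onto the free product of $\mathbb Z/(k/2+1)\mathbb Z$ and $\mathbb Z/(k/2-1)\mathbb Z$. A free product of two non-trivial groups is not abelian, so one factor is trivial. As $k\ge0$, this means $k=0$ or $k=4$. The formulas for $K$ follow from Lemma~\ref{lem:angle} and $\area(D^+)+\area(D^-)=4\pi$.
\end{proof}

In particular, $K\neq0$. As in \cite{GJP}, the \emph{interior} of $g$ is $D^+$ if $K>0$ and $D^-$ if $K<0$. By Lemma~\ref{lem:hemisphere}, it lies in any open hemisphere that contains $g$. By Lemma~\ref{lem:angle}, its angle at $n_i$ is
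\begin{equation}\label{eq:interior}
\hat\alpha_i=\pi-\sign(K)\,(\alpha_i-k_i\pi).
\end{equation}

\subsection{Gauss image without self-intersections}\label{sec:shape}

It remains to distribute the total weight among the faces. One fact about convexity handles both convex vertices and stars with several reflex faces.

\begin{lemma}\label{lem:convex}
Let $Q$ be a closed disk bounded by a simple spherical polygon, with all interior angles less than $\pi$. Then $Q$ is convex: it contains the shorter arc between any two of its points that are not antipodal.
\end{lemma}

\begin{proof}
By a limit argument, it suffices to consider two interior points. Take a shortest path between them in $Q$. Small neighborhoods in $Q$ are convex, so the path follows a great circle. It cannot pass through a vertex. If it touched a side, it would follow that side up to a vertex. So it stays in the interior of $Q$. Its length is then at most $\pi$, since a longer great circle arc can be shortened by an arbitrarily small deformation with fixed endpoints.
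\end{proof}

\begin{lemma}\label{lem:reflex}
Let $f_a$ and $f_b$ be distinct reflex faces at $v$. Going around $v$ from $f_a$ to $f_b$, one meets an inflection face strictly between them.
\end{lemma}

\begin{proof}
Otherwise, $\theta_{a+1},\dots,\theta_b$ have the same sign. By symmetry, we may assume that they are left turns. Let $C$ be the great circle through $s_a$. After $e_{a+1}$, the link enters the open hemisphere on the left of $s_a$. It returns to $C$ before the end of $s_b$, because $s_b$ is longer than $\pi$. Let $q$ be the first point of return. Since $\ell$ is simple, $q\notin s_a$.

The part of $\ell$ from $e_{a+1}$ to $q$ cuts the closed hemisphere into two disks. Let $Q$ be the one on its left. All interior angles of $Q$ are less than $\pi$, and $Q\cap C$ is the arc from $q$ to $e_{a+1}$ that contains $s_a$. This arc is longer than $\pi$. So $Q$ does not contain the shorter arc between $q$ and $e_{a+1}$, contrary to Lemma~\ref{lem:convex}.
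\end{proof}

\begin{definition}
A \emph{corner} of a polygon is a vertex with interior angle less than $\pi$. A simple polygon with exactly two, three, or four corners is a \emph{pseudo-digon}, \emph{pseudo-triangle}, or \emph{pseudo-quadrilateral}, respectively.
\end{definition}

\begin{theorem}[{\cite[Theorem~3]{GJP}}]\label{th:shape}
Suppose that $g$ has no self-intersections.
\begin{enumerate}
\item If $K>0$, then $g$ is a convex spherical polygon, and the star of $v$ locally bounds a convex cone.
\item If $K<0$ and no face is reflex, then there are exactly four inflection faces, and $g$ is a pseudo-quadrilateral whose corners are their normals.
\item If $K<0$ and exactly one face $f$ is reflex, then $g$ is a pseudo-triangle. If $f$ is an inflection face, there are exactly three further inflection faces, and their normals are the corners. If it is not, there are exactly two inflection faces, and the corners are their normals and the normal of $f$.
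\item If $K<0$ and several faces are reflex, then exactly two are, and both are inflection faces. There are exactly two further inflection faces, and $g$ is a pseudo-digon whose corners are their normals.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K>0$. By Proposition~\ref{prop:four}, all weights vanish, so no face is reflex or an inflection face. The angles $\hat\alpha_i=\pi-\alpha_i$ are less than $\pi$. Also, all $\theta_i$ have the same sign, so one of the disks bounded by $\ell$ has only angles less than $\pi$. By Lemma~\ref{lem:convex}, this disk and the interior of $g$ are convex. This proves (i).

Let $K<0$, so that $k=4$. By \eqref{eq:interior}, $n_i$ is a corner exactly if $\alpha_i<k_i\pi$. This means that $f_i$ is either a non-reflex inflection face or a face of weight $2$. Without a reflex face, $k=1+1+1+1$, which is (ii). A single reflex face has weight $1$ or $2$ and leaves room for exactly three or two other inflection faces, which is (iii).

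Finally, suppose that there are $R\ge2$ reflex faces. Each has weight at least $1$. By Lemma~\ref{lem:reflex}, each of the $R$ gaps between them contains an inflection face. Thus $4=k\ge2R\ge4$, and equality throughout is (iv).
\end{proof}

\section{Smooth polyhedral surfaces}\label{sec:smooth}

In this section, we recall the notions of \cite[Section~3.4]{GJP} and express their angle condition in terms of weights. As the vertex now varies, we write $K(v)$, $g(v)$, $\alpha_f(v)$, $k_f(v)$, and $\hat\alpha_f(v)$. A face is \emph{inner} if all its vertices are interior vertices. If their Gauss images are simple, we put
\[S_f=\sum_{v\in f}\sign K(v)\;\hat\alpha_f(v),\]
where the sum runs over the vertices of $f$.

\begin{definition}
The surface $P$ is \emph{smooth} if the following conditions hold.
\begin{enumerate}
\item $K(v)\ne0$ at every interior vertex $v$.
\item Each such $g(v)$ is a simple polygon that lies in an open hemisphere and is star-shaped with respect to an interior point.
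\item Around every inner face $f$, the sign of $K$ changes along no edge or along exactly two edges.
\item If it does not change, then $|S_f|=2\pi$ and $f$ is star-shaped. If it changes, then $S_f=0$, and no negatively curved vertex of $f$ lies in the convex hull of the positively curved ones.
\end{enumerate}
\end{definition}

A smooth surface carries the following objects.
\begin{itemize}
\item A \emph{discrete tangent plane} at $v$ is a plane $v+\xi^\perp$, where $g(v)$ is star-shaped with respect to the interior point $\xi$. The discrete tangent plane of a face is the plane containing it.
\item If $K$ has constant sign on $f$, a \emph{point of contact} is an interior point with respect to which $f$ is star-shaped.
\item If $K(v)<0$, the \emph{discrete asymptotic directions} at $v$ are given by the segments in which a discrete tangent plane meets the star near $v$. If $K<0$ at all vertices of $f$, those of $f$ are given by the segments from a point of contact to the vertices where $f$ is an inflection face. When there are only two such vertices, the segment to the remaining corner of $f$ is added and counted twice.
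\item If $K$ changes sign around $f$, a \emph{discrete parabolic curve} is a segment in $f$ that joins interior points of the two edges where the sign changes.
\end{itemize}

\begin{lemma}\label{lem:face}
Let $f$ be an inner face whose vertices have simple Gauss images. Then
\[S_f=2\pi+\pi\sum_{v\in f}\bigl(\sign K(v)+k_f(v)-1\bigr).\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:interior} by $\sign K(v)$ and sum over the vertices. The angles of the planar polygon $f$ satisfy $\sum_{v\in f}(\pi-\alpha_f(v))=2\pi$.
\end{proof}

\section{Projective transformations}\label{sec:projective}

By Lemmas~\ref{lem:hemisphere} and~\ref{lem:face}, the metric quantities $\sign K(v)$ and $S_f$ of a smooth surface depend only on the weights. What is left is to see how a Gauss image transforms.

\begin{theorem}[{\cite[Theorem~11]{GJP}}]\label{th:projective}
Let $P$ be smooth, and let $\Phi$ be a collineation of projective space that sends no point of $P$ to infinity. Then $\Phi(P)$ is smooth. Furthermore, $\Phi$ takes the discrete tangent planes, points of contact, discrete asymptotic directions, and discrete parabolic curves of $P$ to those of $\Phi(P)$.
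\end{theorem}

\begin{proof}
Write $\Phi(x)=(Ax+b)/h(x)$ with an affine function $h$. Since $P$ is connected, we may assume that it lies in the convex set $\{h>0\}$. On this set, $\Phi$ is a homeomorphism onto its image that maps segments onto segments. So $\Phi(P)$ is again an immersed polyhedral surface as in Section~\ref{sec:Gauss}, and we give it the orientation transported by $\Phi$. For the same reason, $\Phi$ preserves convex hulls and star-shapedness of faces with respect to a point. It also preserves the property of being reflex or an inflection face, and hence every weight $k_f(v)$.

Fix an interior vertex $v$, and let $B$ be the differential of $\Phi$ at $v$. If $(w_1,w_2)$ is a positive basis of the plane of a face at $v$, then $(Bw_1,Bw_2)$ is one for the image face. We have
\[Bw_1\times Bw_2=M(w_1\times w_2),\qquad M=\det(B)\,B^{-\mathsf T}.\]
So the face normals at $v$ are transformed by
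\[\psi\colon S^2\to S^2,\qquad \psi(\xi)=M\xi/|M\xi|.\]
As $M$ is linear and invertible, $\psi$ is a homeomorphism that maps shorter arcs onto shorter arcs and open hemispheres onto open hemispheres. Therefore
\[g(\Phi(v))=\psi(g(v)).\]
This polygon is simple and lies in an open hemisphere, and $\psi$ matches the two disks contained in the hemispheres. The image disk is star-shaped with respect to $\psi(\xi)$ exactly if the original one is star-shaped with respect to $\xi$. This gives condition (ii).

The total weight at $v$ is unchanged. By Lemma~\ref{lem:hemisphere}, $K(\Phi(v))$ is non-zero and has the same sign as $K(v)$, which gives (i) and (iii). By Lemma~\ref{lem:face}, $S_f$ is unchanged as well. Together with the first paragraph, this gives (iv). So $\Phi(P)$ is smooth.

A discrete tangent plane $v+\xi^\perp$ is mapped to $\Phi(v)+B(\xi^\perp)=\Phi(v)+\psi(\xi)^\perp$, which is a discrete tangent plane at $\Phi(v)$. Planes of faces go to planes of faces. The remaining objects are defined by intersections with these planes, segments, star-shapedness, corners, inflection faces, and signs of $K$. We have seen that $\Phi$ preserves each of these.
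\end{proof}

\section{Future research}

The frame loop suggests two questions that we leave open.
\begin{itemize}
\item The group $\pi_1(SO(3)\setminus\Lambda)$ is cyclic for every embedded vertex star. What does this imply for Gauss images with self-intersections, beyond the relations found in \cite{BG}?
\item The link and the Gauss image play nearly symmetric roles in $\Lambda$. Can this symmetry also shorten the proofs of the duality theorems in \cite{GJP}?
\end{itemize}

\end{document}
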